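\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{The Scattering Approach for the Camassa--Holm Equation\\ on the Whole Energy Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We extend the scattering transform of the Camassa--Holm equation with $\omega>0$ to all data of finite energy and find its time evolution and its exact range. We show that it determines generic data, but not all data.
\end{abstract}

\section{Introduction}

The Camassa--Holm equation
\begin{equation}\label{ch}
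u_t-u_{txx}+2\omega u_x+3uu_x=2u_xu_{xx}+uu_{xxx},\qquad t>0,\quad x\in\R,
\end{equation}
with a constant $\omega>0$, describes shallow water waves and is bi-Hamiltonian cf.~\cite{CH,FF}. Its natural phase space is $H^1(\R)$. Smooth waves may break, but every datum in $H^1$ generates a global conservative solution, once a measure $\upsilon$ is introduced to record the energy that concentrates at breaking (see \cite{BC,HR,GHR}).

With $m=u-u_{xx}$, the isospectral problem for conservative solutions is
\begin{equation}\label{sp}
\psi_{xx}=\tfrac14\psi-z(m+\omega)\psi-z^2\upsilon\psi
\end{equation}
cf.~\cite{EK2}. For $\upsilon=0$ and smooth $m$ with $m+\omega>0$ and $\int(1+|x|)|m|\,dx<\infty$, Constantin \cite{C} treated the scattering problem without bound states. Lenells \cite{L} included finitely many bound states by finding the evolution of their normalization constants (see also \cite{CGI,BKST}). Decaying momenta for which $m+\omega$ changes sign were studied in \cite{BBW}. For data of merely finite energy, Eckhardt and Kostenko \cite{EK2} characterized the spectral measures on a half-line, and they linearized the flow for step-like profiles. They left open the case of a positive background at both ends, which is the case of \eqref{ch} in $H^1(\R)$. For the KdV equation in $L^2(\R)$, Rybkin \cite{R} has recently obtained a whole-line trace formula, and a reconstruction from two half-line reflection coefficients which do not themselves evolve explicitly.

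Our aim is to carry the scattering approach of \cite{L} over to all data of finite energy, with no condition of sign, smoothness, size or weighted decay. There may then be infinitely many bound states, and $u$ need not be integrable. We define a reflection coefficient and normalization constants and show that they obey the classical evolution laws through wave breaking. We prove that all scattering data of finite energy occur, and that the inverse problem has a unique solution on a dense $G_\delta$ set of initial data. An example shows that uniqueness does not hold everywhere.

The model for these results is the nonlinear Fourier transform on $\ell^2(\mathbb Z)$, which has no bound states and is continuous and onto, but not one-to-one \cite{TT,VY}. We take from \cite{TT} the splitting into half-lines, the use of $H^2$ bounds, and the passage from weak to strong convergence by unitarity. The correction of the phase goes back to \cite{HW} and was used for Jacobi matrices in \cite{DS}. Our trace formula is a whole-line counterpart of those in \cite{KS,EK2}.

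\section{Direct and inverse scattering}

\subsection{The scattering data}

Let $\cD$ be the set of pairs $q=(u,\upsilon)$, where $u\in H^1(\R)$ is real and $\upsilon\ge0$ is a finite Borel measure. Put
\[
\mu=(u^2+u_x^2)\,dx+\upsilon,\qquad E(q)=\mu(\R).
\]
We write $q_j\rightharpoonup q$ if the energies are bounded, $u_j\to u$ locally uniformly and $\mu_j\to\mu$ vaguely. Then $E(q)\le\liminf E(q_j)$, and every sequence of bounded energy has such a subsequence. We write $q_j\to q$ if also $E(q_j)\to E(q)$. This convergence is metrizable, and on $H^1=\{\upsilon=0\}$ it is convergence in norm. Moreover, $H^1$ is dense in $\cD$: approximate $\upsilon$ by $\varrho^2dx$ with $\varrho\in C_c^\infty$, and add $\sqrt2\,j^{-1}\varrho\sin jx$ to $u$.

Let $z=(k^2+\frac14)/\omega$ and $z_*=1/(4\omega)$. The half-plane $\im k>0$ corresponds to $z\notin[z_*,\infty)$, and its first quadrant to $\im z>0$. We read \eqref{sp} as the system
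\begin{equation}\label{sys}
d\psi=(zu_x\psi+\chi)\,dx,\qquad
d\chi=-\big[(k^2+zu+z^2u_x^2)\psi+zu_x\chi\big]dx-z^2\psi\,d\upsilon
\end{equation}
for $\Psi=(\psi,\chi)$, with $\chi$ left-continuous. The Wronskian $W(\Psi_1,\Psi_2)=\psi_1\chi_2-\chi_1\psi_2$ is constant. Given a primitive $U$ of $u$, we define the Jost solutions by
\begin{equation}\label{jost}
e^{\mp i\Theta}\Psi_\pm\to(1,\pm ik)\quad\mbox{as }x\to\pm\infty,\qquad\Theta(k,x)=kx+\frac{z}{2k}\,U(x),
\end{equation}
and we put $a=W(\Psi_-,\Psi_+)/(2ik)$ and $T=1/a$. A zero $k=i\kappa_n$ of $a$ is a bound state, with eigenvalue $z_n=(\frac14-\kappa_n^2)/\omega$. Its normalization constant is
\[
c_n=\|\psi_+(i\kappa_n,\cdot)\|^{-1},\qquad
\|\psi\|^2=\int\big(|\psi_x|^2+\tfrac14|\psi|^2\big)dx+|z|^2\int|\psi|^2d\upsilon .
\]

Conservative solutions satisfy
\[
u_t+\big(\tfrac12u^2+P\big)_x=0,\qquad P=\tfrac14e^{-|x|}*(2u^2+4\omega u+u_x^2+\upsilon).
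\]
(If $\upsilon$ has an absolutely continuous part, they solve the two-component system cf.~\cite{GHR}.) Along such a solution we let the primitive evolve by $U_t=-\frac12u^2-P$. Thus $U(t,x)-U(0,x)\to0$ as $|x|\to\infty$, and the initial phase may be used in \eqref{jost} at all times.

\begin{theorem}\label{t1}
Let $q\in\cD$ and let $U$ be a primitive of $u$.

{\rm(a)} The Jost solutions exist for $\im k>0$. The zeros of $a$ are simple and of the form $i\kappa_n$ with $\kappa_n\ne\frac12$. For almost every $k>0$ the Jost solutions have nontangential limits, $T(k)\neq0$, and there is a number $R(k)$ such that
\begin{equation}\label{rel}
T\Psi_-=\overline{\Psi_+}+R\,\Psi_+,\qquad |T|^2+|R|^2=1.
\end{equation}

{\rm(b)} The scattering data $S=S(q,U)=(R,\{\kappa_n,c_n\})$ satisfy $E(q)=\cE(S)$, where
\begin{equation}\label{trace}
\cE(S)=\frac{2\omega^2}{\pi}\int_0^\infty\frac{k^2}{(k^2+\frac14)^3}\log\frac1{1-|R|^2}\,dk
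+4\omega^2\sum_n\int_{J_n}\frac{s^2\,ds}{|s^2-\frac14|^3}.
\end{equation}
Here $J_n=(0,\kappa_n)$ if $\kappa_n<\frac12$, and $J_n=(\kappa_n,\infty)$ if $\kappa_n>\frac12$.

{\rm(c)} Along the conservative solution, $T$ and the $\kappa_n$ are constant, while
\begin{equation}\label{evol}
R(t,k)=R(0,k)\exp\Big(-\frac{ikt}{z}\Big),\qquad c_n(t)=c_n(0)\exp\Big(\frac{\kappa_nt}{2z_n}\Big).
\end{equation}
\end{theorem}

For the data of \cite{L} and $U=-\int_x^\infty u$, these are the formulas of that paper, where $\lambda=-z$. Our $T$ and $c_n$ differ from the ones used there by constants of motion.

Replacing $U$ by $U+\alpha$ multiplies $R$ by $e^{-iz\alpha/k}$ and $c_n$ by $e^{-z_n\alpha/(2\kappa_n)}$. We denote this operation by $G_\alpha$, and we write $S(q)$ for the data with $U(0)=0$.

Let $\cS$ be the set of all $S=(R,\{\kappa_n,c_n\})$ with $\cE(S)<\infty$. Here $R$ is measurable on $(0,\infty)$ with $|R|<1$ a.e., the $\kappa_n>0$ are distinct and different from $\frac12$, and the $c_n>0$ are arbitrary. The sum in \eqref{trace} is finite exactly when $\sum\min(\kappa_n^3,\kappa_n^{-3})<\infty$. We write $S_j\to S$ if $R_j\to R$ locally in measure, every pair $(\kappa_n,c_n)$ of $S$ is a limit of pairs of $S_j$, and $\cE(S_j)\to\cE(S)$. Let $\cS_0$ consist of the data with $R\in C_c^\infty(0,\infty)$, $\sup|R|<1$ and finitely many bound states. By truncation and mollification, every $S\in\cS$ is a limit of elements of $\cS_0$.

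\begin{theorem}\label{t2}
{\rm(a)} If $q_j\to q$, then $S(q_j)\to S(q)$. Conversely, if $S(q_j)\to S\in\cS$, then a subsequence of $q_j$ converges to some $q$ with $S(q)=S$.

{\rm(b)} The map $q\mapsto S(q)$ takes $\cD$ onto $\cS$.

{\rm(c)} Let $\cG$ be the set of $q$ which share $S(q)$ with no other element of $\cD$. If $S(q)\in\cS_0$, then $q\in\cG\cap H^1$. The set $\cG$ is a dense $G_\delta$ in $\cD$, and $\cG\cap H^1$ is a dense $G_\delta$ in $H^1$.

{\rm(d)} There is a nonzero $u\in H^1$, supported in $[0,\infty)$ and of size $O(x^{-2})$, which has the same scattering data as $u(-x)$.
\end{theorem}

We do not obtain an explicit description of $\cG$, nor do we claim that it contains all rapidly decaying data. The solution of the initial-value problem for data in $\cG\cap H^1$ is given at the end of Section~\ref{generic}.

\subsection{The Jost solutions}

By Gronwall's inequality applied to $(\psi,\chi/(1+|z|))$, the transfer matrix of \eqref{sys} across a bounded interval is entire in $z$, with norm at most $e^{C(1+|z|)}$. Note also that $|U(x)-U(x')|\le(E|x-x'|)^{1/2}$. Hence, for $\im k>0$, two solutions which are $O(|e^{i\Theta}|)$ at $+\infty$ have Wronskian zero. In particular the Jost solutions are unique, and $\Psi_\pm(-\bar k)=\overline{\Psi_\pm(k)}$.

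\begin{lemma}\label{l1}
The Jost solutions exist and are analytic for $\im k>0$.

{\rm(i)} For $k$ in a compact set and bounded energy, $|\Psi_\pm|\le C|e^{\pm i\Theta}|$ on $\R$. Moreover $e^{-i\Theta}\Psi_+\to a\,(1,ik)$ as $x\to-\infty$.

{\rm(ii)} As $z\to0$,
\begin{equation}\label{exp}
e^{\mp i\Theta}\psi_\pm=1+zu(x)+O(z^2),\qquad a=1-Ez^2+O(z^3).
\end{equation}

{\rm(iii)} If $q_j\rightharpoonup q$, the transfer matrices between points that are not atoms of $\mu$ converge. If $q_j\to q$ and $U_j(0)=U(0)$, the Jost solutions converge at these points, locally uniformly in $k$.
\end{lemma}

\begin{proof}
By reflection it suffices to treat $\Psi_+$. For $r=\chi/\psi-ik$ and $w=r+zu_x$, the system gives $dr=-(zu+2ikw+w^2)dx-z^2d\upsilon$. We solve this equation in the form
\begin{equation}\label{ric}
r(x)=\int_x^\infty e^{2ik(s-x)}\big(zu+2ikzu_x+w^2\big)ds+z^2\int_{[x,\infty)}e^{2ik(s-x)}d\upsilon(s).
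\end{equation}
Let $k$ lie in a compact set and let $\varepsilon=|z|\,\mu([X,\infty))^{1/2}$ be small, where $X=-\infty$ is allowed. By Young's inequality, \eqref{ric} is a contraction on a ball of radius $C\varepsilon$ in $L^2(X,\infty)$. Its solution is analytic in $k$, is bounded by $C\varepsilon$, and tends to zero at infinity. Then
\[
\psi_+=\exp\Big\{i\Theta+\frac1{2ik}\Big(-r+\int_x^\infty w^2ds+z^2\upsilon([x,\infty))\Big)\Big\},\qquad\chi_+=(ik+r)\psi_+
\]
solves \eqref{sys} and \eqref{jost}, and for $x\ge X$
\begin{equation}\label{tail}
|e^{-i\Theta}\Psi_+-(1,ik)|\le C\mu([x,\infty))^{1/2}.
\end{equation}
If $X=-\infty$, then $e^{-i\Theta}\Psi_+$ tends at $-\infty$ to a multiple of $(1,ik)$. The Wronskian shows that this multiple is $a$, so that
\begin{equation}\label{loga}
2ik\log a=\int_\R w^2dx+z^2\upsilon(\R).
\end{equation}
For small $z$ we may take $X=-\infty$, and \eqref{ric} gives $r=zu+O(z^2)$ in $L^2\cap L^\infty$. This proves (ii).

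Apart from the last step, we have not used that $u_x$ is the derivative of $u$. The construction therefore applies when the three coefficients $u,u_x,\upsilon$ are multiplied by the indicator function of an interval. We call this cutting off.

On an open interval of small $\mu$-measure, cutting off gives two solutions close to $e^{\pm i\Theta}(1,\pm ik)$. Since $\im(\Theta(x_2)-\Theta(x_1))\ge-C$ for $x_1<x_2$, the transfer matrix from $x_2$ to $x_1$ has norm at most
\begin{equation}\label{tm}
C\,|e^{i\Theta(x_1)-i\Theta(x_2)}|.
\end{equation}
The line is a union of a bounded number of such intervals and of single points, across which the jumps are bounded. Hence \eqref{tm} holds for all $x_1<x_2$, and the bound in (i) follows. The limit in (i) follows by expanding $\Psi_+$ in the two solutions belonging to the leftmost interval.

If $q_j\rightharpoonup q$, solutions with fixed initial values have $\psi_j$ bounded in $H^1_{\rm loc}$ and $\chi_j$ bounded in $BV_{\rm loc}$. Along a subsequence $\psi_j$ converges locally uniformly and $\chi_j$ pointwise. As $u_{j,x}$ converges weakly in $L^2$ and $u_{j,x}^2dx+\upsilon_j$ converges vaguely, we can pass to the limit in the integrated form of \eqref{sys}. If $q_j\to q$, the measures $\mu_j$ are tight, and the last claim follows from \eqref{tail} and \eqref{tm}.
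\end{proof}

For $\im z>0$ put $N_\pm=\pm\chi_\pm/(z\psi_\pm)$ and $N_0=ik/z$. The system gives
\begin{equation}\label{lag}
d\,\im\frac{\bar\psi\chi}{z}=-\frac{\im z}{|z|^2}\Big[\big(|\psi_x|^2+\tfrac14|\psi|^2\big)dx+|z|^2|\psi|^2d\upsilon\Big].
\end{equation}
Hence $\psi_\pm$ do not vanish, and $N_\pm$ and $N_0$ are Herglotz functions of $z$. Since
\begin{equation}\label{aN}
2N_0a=\psi_+\psi_-(N_++N_-),
\end{equation}
the zeros of $a$ lie on the imaginary $k$-axis. By \eqref{exp}, $a(i/2)=1$. At a zero $\Psi_-=b_n\Psi_+$ with $b_n\ne0$. Choose $x$ with $\psi_+(i\kappa_n,x)\ne0$. Then \eqref{lag} gives $\partial_z(N_++N_-)=\|\psi_+\|^2/(z\psi_+(x))^2$ at $z_n$, and therefore
\begin{equation}\label{bn}
b_n=z_n^2c_n^2\,\partial_z(2N_0a)\big|_{z=z_n}.
\end{equation}
So the zeros are simple.

Let $L_\pm$ be the logarithm of $e^{\mp i\Theta}\psi_\pm$ which vanishes at $x=\pm\infty$, and let $\theta_\pm=\im N_\pm/\im N_0$. We take the branch of $\log a$ which vanishes at $z=0$.

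\begin{lemma}\label{l2}
For $\im z>0$,
\begin{equation}\label{pos}
H_\pm:=\im(2N_0L_\pm)+\im N_0\,\log\theta_\pm\ge0 .
\end{equation}
There is a measure $\sigma\ge0$ of mass $E$ on $(\R\setminus\{0\})\cup\{\infty\}$ such that
\begin{equation}\label{F}
F(z):=2N_0\log a=\int\frac{z\,d\sigma(s)}{1-z/s}.
\end{equation}
In particular $|F|\le E|z|^2/\im z$.
\end{lemma}

\begin{proof}
Write $\psi_{+,x}/\psi_+=z(N_++u_x)=\theta_+z(N_0+\tau)$, where $\tau(x)$ is real. We have $2N_0L_+'=2N_0(\psi_{+,x}/\psi_+-ik)+u$ and
\[
2\re N_0\,\im(zN_0)-|N_0|^2\im z=\im(zN_0^2)=-\frac{\im z}{4|z|^2}.
\]
Together with \eqref{lag} this yields
\[
dH_+\le-\im z\,\Big(\theta_+\tau^2+\frac{(\theta_+-1)^2}{4|z|^2\theta_+}\Big)dx\le0,
\]
where we dropped the nonpositive contribution of $\upsilon$ to $d\log\theta_+$. Since $H_+\to0$ at $+\infty$, we get \eqref{pos}. Letting $x\to-\infty$ gives $\im F\ge0$. By \eqref{exp}, $F=Ez+O(z^2)$ is analytic near $0$, and it is real for small real $z$. Now \eqref{F} is the Herglotz representation.
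\end{proof}

Let $a_+$ and $a_-$ be the functions $a$ for the coefficients cut off to $[x,\infty)$ and to $(-\infty,x)$. Computing the Wronskians at $x$, we find
\begin{equation}\label{split}
e^{\mp i\Theta}\Psi_\pm(x)=a_\pm\big(1+\rho_\pm,\ \pm ik(1-\rho_\pm)\big),\qquad\rho_\pm=\frac{N_0-N_\pm}{N_0+N_\pm}.
\end{equation}
Here $|1+\rho_\pm|\le2|N_0|/\im N_0$ and $|\im(L_\pm-\log a_\pm)|<\pi$. The proof of Lemma~\ref{l2} shows that $F_\pm=2N_0\log a_\pm$ also have the form \eqref{F}. By \eqref{loga}, the masses of their measures satisfy
\begin{equation}\label{mass}
\|\sigma_+\|\le C\mu([x,\infty)),\qquad\|\sigma_-\|\le C\mu((-\infty,x)).
\end{equation}
Herglotz functions have nontangential limits almost everywhere. So the same holds for $\log a$ and for $\Psi_\pm$, first at one point $x$ and then, through the transfer matrix, at all points.

From now on $I$ denotes a compact subinterval of $(z_*,\infty)$, and $\Delta$ the open upper half-disc with diameter $I$.

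\begin{lemma}\label{l3}
Fix $x$ and $U(0)$. The functions $T$, $1/a_\pm$, $\rho_\pm$ are bounded in $\Delta$, and $T\psi_\pm$ is bounded in the Hardy space $H^2(\Delta)$, uniformly for bounded energy. Almost everywhere on $I$,
\begin{equation}\label{unit}
|a_\pm|^{-2}+|\rho_\pm|^2=1,\qquad W(\overline{\Psi_\pm},\Psi_\pm)=\pm2ik.
\end{equation}
\end{lemma}

\begin{proof}
In $\Delta$ we have $\im N_0\ge1/C$ and $|\re N_0|\le C\im z$. The bound on $F$ gives $|\re N_0\,\log a|\le C$, so
\begin{equation}\label{imF}
\im F=2\im N_0\,\log|a|+O(1),
\end{equation}
and likewise for $a_\pm$. This bounds $T$ and $1/a_\pm$, and the bound on $\rho_\pm$ was noted above. Also $|\re N_0\,\im L_\pm|\le C$, so \eqref{pos} gives $|\psi_\pm|^2\im N_\pm\ge1/C$. By \eqref{aN},
\[
|T\psi_\pm|^2\le\frac{C\im N_\mp}{|N_++N_-|^2}\le C\im\frac{-1}{N_++N_-}=C\im\frac{-T\psi_+\psi_-}{2N_0}.
\]
The right side is a harmonic majorant, and it is uniformly bounded at any fixed point of $\Delta$.

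On $I$ we have $\re N_0=0$, and $|\psi_+|^2\theta_+=|a_+|^2(1-|\rho_+|^2)$ equals $W(\overline{\Psi_+},\Psi_+)/(2ik)$. This number does not depend on $x$. It is at least $1$ by \eqref{pos}. It is at most $1$ because $\log|a_+|\to0$ in $L^1(I)$ as $x\to\infty$, by \eqref{mass}. The other sign is treated in the same way.
\end{proof}

Expanding $\Psi_-$ in the basis $\overline{\Psi_+},\Psi_+$ and using \eqref{unit}, we obtain \eqref{rel}. This completes the proof of Theorem~\ref{t1}(a).

\subsection{The trace formula}

For $s<z_*$ let $n(s)$ be the number of eigenvalues between $0$ and $s$. The argument of $a(s+i0)$ is $-\pi n(s)\,\mathrm{sgn}\,s$. So $\sigma$ is absolutely continuous on $(-\infty,z_*)$. Its density $\im F(s+i0)/(\pi s^2)$ on $\R$ is
\begin{equation}\label{dens}
\frac{\sqrt{1-4\omega s}}{|s|^3}\,n(s)\quad(s<z_*),\qquad
\frac{k}{\pi s^3}\log\frac1{1-|R(k)|^2}\quad\big(\omega s=k^2+\tfrac14,\ k>0\big).
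\end{equation}
The integral of \eqref{dens} is $\cE(S)$. To prove Theorem~\ref{t1}(b) we must show that $\sigma$ has no singular part on $[z_*,\infty]$.

Compute the Wronskian from \eqref{split} at $\pm X$ and the transfer matrix across $[-X,X)$. With $a_\pm$ taken at $\pm X$, this gives
\begin{equation}\label{sub}
\log|a|\le\log|a_-|+\log|a_+|+C_X\big(|k|^2+|k|^{-1}\big)
\end{equation}
in $\Delta$ and on the ray $\arg k=\pi/4$, since $|N_0|/\im N_0$ is bounded on both sets. In $\Delta$, \eqref{imF} turns this into $\im F\le\im F_-+\im F_++C$. Hence the singular part of $\sigma$ on $(z_*,\infty)$ is at most $\sigma_-+\sigma_+$.

On the ray, \eqref{F} shows that $|k|^3\log|a|$ tends to a fixed positive multiple of $\sigma(\{z_*\})$ as $k\to0$. Similarly $|k|^{-3}\log|a|$ tends to a fixed positive multiple of $\sigma(\{\infty\})$ as $k\to\infty$. The same holds for $a_\pm$, so \eqref{sub} bounds these two atoms by those of $\sigma_-+\sigma_+$. Letting $X\to\infty$ and using \eqref{mass}, we find that the singular part vanishes. This proves Theorem~\ref{t1}(b).

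It follows from \eqref{F}, \eqref{dens} and \eqref{bn} that $T$ and the $b_n$ are determined by $S$.

\subsection{Time evolution}

We use the Lagrangian description of conservative solutions given in \cite{HR,GHR}. The characteristics $X(t,\xi)$ are Lipschitz and nondecreasing in $\xi$, with $X-\xi$ bounded. The measure $u_x^2dx+\upsilon$ is the image under $X$ of $h\,d\xi$, where $h\ge0$ is bounded. The functions $\hat u=u\circ X$ and $\hat P=P\circ X$ are continuous in $t$ with values in $H^1$. With $Z=\hat u^2+2\omega\hat u-\hat P$, for almost every $\xi$,
\begin{equation}\label{lagr}
X_t=\hat u,\qquad\hat u_{\xi t}=\tfrac12h+ZX_\xi,\qquad h_t=2Z\hat u_\xi,\qquad\hat P_\xi=-\hat u_tX_\xi .
\end{equation}
The substitution $x=X(t,\xi)$ turns \eqref{sys} into $\Psi_\xi=\mathsf A\Psi$. Here and below
\begin{equation}\label{AB}
\mathsf A=\begin{pmatrix}z\hat u_\xi&X_\xi\\-(k^2+z\hat u)X_\xi-z^2h&-z\hat u_\xi\end{pmatrix},\qquad
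\mathsf B=\frac1{2z}\begin{pmatrix}0&-1\\k^2+z\hat u-2z^2Z&0\end{pmatrix}.
\end{equation}
Inserting \eqref{lagr} and $\omega z=k^2+\frac14$, one checks entry by entry that $\mathsf A_t-\mathsf B_\xi=\mathsf{BA}-\mathsf{AB}$.

For $z\ne0$, let $\Phi_t=\mathsf B\Phi$ with $\Phi(0,\xi)$ the identity, and let $\Psi=\Phi\Psi_\pm(0)$. Then $\Psi_\xi-\mathsf A\Psi$ solves the same linear equation in $t$ and vanishes initially. So $\Psi$ solves \eqref{sys} at time $t$. As $|\xi|\to\infty$, we have $\hat u,Z\to0$, and the change of $\Theta$ along the characteristic tends to zero. The limit of $\mathsf B$ has eigenvectors $(1,\pm ik)$ with eigenvalues $\mp ik/(2z)$. Hence
\[
\Psi_\pm(t)=e^{\pm ikt/(2z)}\,\Phi\,\Psi_\pm(0).
\]
The matrix $\Phi$ has determinant one, is analytic in $z\ne0$, and is real for real $z$. Therefore $a$ is constant, while $R$ and $b_n$ are multiplied by $e^{-ikt/z}$. By \eqref{bn}, this proves Theorem~\ref{t1}(c).

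\subsection{Continuity and compactness}

We now prove Theorem~\ref{t2}(a). All primitives in this subsection vanish at $0$.

Let $q_j\to q$, and let $x$ not be an atom of $\mu$. By Lemma~\ref{l1}, Hurwitz's theorem and \eqref{bn}, the bound states and normalization constants converge. The functions $1/a_\pm$ and $\rho_\pm$ converge boundedly in $\Delta$, so their boundary values converge weakly in $L^2(I)$. By \eqref{unit} they converge in norm. Then \eqref{split} shows that $\Psi_\pm(x)$ converges in measure, and hence so does $R$. Finally, $\cE$ converges by Theorem~\ref{t1}(b).

Conversely, let $S(q_j)\to S$, and pass to a subsequence with $q_j\rightharpoonup q$. We must show that no energy is lost. Quantities without subscript refer to $q$, while $R_S$, $\kappa_n$ and $c_n$ belong to $S$. Define $\sigma_S$ and $a_S=1/T_S$ from $S$ by \eqref{dens} and \eqref{F}. Along a subsequence, the lower limit of the densities of $\sigma_j$ is almost everywhere at least the density of $\sigma_S$. The masses converge, so $\sigma_j\to\sigma_S$ in total variation. Thus $a_j\to a_S$ for $\im z>0$. By Kolmogorov's weak type inequality, $T_j\to T_S$ in measure on $I$.

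By Lemma~\ref{l1} and Montel's theorem, along a further subsequence $\Psi_{\pm,j}$ converge to solutions for $q$ which are $O(|e^{\pm i\Theta}|)$. These limits are $d_\pm\Psi_\pm$, with $d_\pm$ analytic for $\im k>0$. Hence
\begin{equation}\label{dd}
a_S=d_+d_-a
\end{equation}
is analytic there. By \eqref{dens}, its zeros are the points $i\kappa_n$, and they are simple. By \eqref{bn}, $d_-\Psi_-$ is a nonzero multiple of $d_+\Psi_+$ at $i\kappa_n$. If one of $d_\pm$ vanished there, both would, and the zero of $a_S$ would be multiple. Hence $a(i\kappa_n)=0$ for every $n$.

For $v_\pm=T_j\psi_{\pm,j}(x)$, relation \eqref{rel} reads
\[
|T_j|^2v_-=T_j\overline{v_+}+R_j\overline{T_j}\,v_+ .
\]
The coefficients converge boundedly in measure. By Lemma~\ref{l3}, $v_\pm$ converge weakly in $L^2_{\rm loc}$ to the boundary values of $T_Sd_\pm\psi_\pm(x)$. In particular $d_\pm$ have boundary values, which by \eqref{dd} are nonzero almost everywhere. For a countable dense set of $x$ we obtain
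\[
T_Sd_-\psi_-=\overline{d_+\psi_+}+R_Sd_+\psi_+\quad\mbox{a.e.}
\]
Comparison with \eqref{rel} gives $R=R_Sd_+/\overline{d_+}$, so $|R|=|R_S|$. The trace formula now yields $E(q)\ge\cE(S)=\lim E(q_j)$, that is, $q_j\to q$. By the first part, $R=R_S$ and $a=a_S$. The normalization constants agree too, since for large $j$ exactly one zero of $a_j$ lies near each $i\kappa_n$. Thus $S(q)=S$.

\subsection{The inverse problem for data in $\cS_0$}

We recall the classical theory of $-\phi_{yy}+Q\phi=k^2\phi$ (see \cite{DT} and \cite[Ch.~3]{M}). Let $R_Q$ be a Schwartz function with $R_Q(-k)=\overline{R_Q(k)}$ and $\sup|R_Q|<1$, and let finitely many distinct $\kappa_n>0$ and numbers $C_n>0$ be given. These are the right scattering data of a unique real Schwartz potential $Q$. Its Jost solutions satisfy $T_Q\phi_-=\overline{\phi_+}+R_Q\phi_+$ and $C_n=\|\phi_+(i\kappa_n)\|_{L^2}^{-1}$. Moreover $\phi_+=e^{iky}+\int_y^\infty K(y,s)e^{iks}ds$, where
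\begin{equation}\label{mar}
\begin{gathered}
K(y,s)+\Omega(y+s)+\int_y^\infty K(y,s')\Omega(s'+s)\,ds'=0,\\
\Omega(s)=\frac1{2\pi}\int_\R R_Q(k)e^{iks}dk+\sum_nC_n^2e^{-\kappa_ns},
\end{gathered}
\end{equation}
and there is a similar equation for $\phi_-$. Equation \eqref{mar} also holds for every real $Q\in C_c^\infty$, in which case $R_Q$ is a Schwartz function with $|R_Q|\le1$. In both cases the operator acting on $K(y,\cdot)$ is positive and invertible on $L^2(y,\infty)$.

The Liouville transformation requires $m+\omega>0$. We replace it by a form of the correspondence between canonical systems and indefinite strings in \cite{EK1}. Let $Q$ be a real Schwartz potential for which $-\frac14$ is not an eigenvalue. Put $f=\phi_+(i/2)$ and $g=(T_Q\phi_-)(i/2)$, so that $W(f,g)=fg_y-f_yg=1$. Define $x(y)$ and $u$ by
\begin{equation}\label{xu}
e^{-x}=\int_y^\infty f^2\,dy',\qquad u=\omega e^{x}\int_y^\infty e^{-x}(fg-x_y)\,dy' .
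\end{equation}
For a solution $\phi$ put $p_1=W(f,\phi)$, $p_2=W(g,\phi)$ and
\begin{equation}\label{map}
\psi=e^{x/2}p_1,\qquad\chi=\big(\tfrac12-z(u+\omega)\big)\psi+\omega ze^{-x/2}p_2 .
\end{equation}
We have $p_{1,y}=-\omega zf\phi$, $p_{2,y}=-\omega zg\phi$, $\phi=p_1g-p_2f$ and $u_y=(u+\omega)x_y-\omega fg$. Differentiating \eqref{map}, we get $\Psi_y=\mathsf A\Psi$, with $x,u,y$ in place of $X,\hat u,\xi$ and with
\[
h=2(u+\omega)u_y-(u+\omega)^2x_y+\omega^2e^{-x}g^2,\qquad hx_y=u_y^2 .
\]
The function $x_y=e^xf^2$ has finitely many zeros, and $x_y-1$, $fg-1$, $u$, $u_y$ decrease rapidly. Since $\int u_x^2dx=\int h\,dy$, we have $u\in H^1\cap L^1$ as a function of $x$, and \eqref{map} solves \eqref{sys} with $\upsilon=0$.

Take the primitive $U=\alpha-\int_x^\infty u$. Since $x-y\to0$ at $+\infty$, the asymptotics of $\phi_\pm$ give
\begin{equation}\label{jq}
\psi_+=e^{iz\alpha/(2k)}\,\frac{e^{x/2}W(f,\phi_+)}{\frac12+ik},\qquad
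T\psi_-=e^{-iz\alpha/(2k)}\,\frac{e^{x/2}W(f,T_Q\phi_-)}{\frac12-ik}.
\end{equation}
At a bound state, the function $\psi$ in \eqref{map} satisfies $\|\psi\|^2=\int(\psi_x-\frac12\psi)^2dx=\omega^2z^2\int\phi^2dy$. Hence a prescribed $S\in\cS_0$ is obtained, relative to this primitive, by choosing
\begin{equation}\label{data}
R_Q(k)=\frac{1-2ik}{1+2ik}\,e^{iz\alpha/k}R(k)\quad(k>0),\qquad C_n=\big(\tfrac12+\kappa_n\big)e^{z_n\alpha/(2\kappa_n)}c_n .
\end{equation}
We denote the resulting datum and primitive by $q_\alpha$ and $U_\alpha$. Thus $S(q_\alpha,U_\alpha)=S$ for every $\alpha\in\R$. Write \eqref{jq} as
\begin{equation}\label{M}
\psi_+=e^{iky+iz\alpha/(2k)}M_+,\qquad T\psi_-=e^{-iky-iz\alpha/(2k)}M_- .
\end{equation}
The two Marchenko kernels are smooth in $(\alpha,y)$ and decrease rapidly in $s$. So $M_\pm$ and their derivatives in $(\alpha,y)$ are continuous and bounded for $\im k\ge0$, away from the poles $i\kappa_n$ of $M_-$.

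\begin{lemma}\label{l4}
If $q\in\cD$ and $S(q,U)=S\in\cS_0$, then $(q,U)=(q_\alpha,U_\alpha)$ for some $\alpha$.
\end{lemma}

\begin{proof}
By \eqref{dens} and \eqref{imF}, $a$ is bounded in $\Delta$, so $\psi_\pm\in H^2(\Delta)$. Fix $x$. Put $\varphi(k)=\psi_+(k,x)$ for $\im k>0$, and $\varphi(k)=(T\psi_-)(-k,x)$ for $\im k<0$. By \eqref{rel}, the boundary values agree where $R=0$. Hence $\varphi$ is analytic in punctured neighbourhoods of $0$ and $\infty$. We claim that, for some real $\beta$ and $\eta$,
\begin{equation}\label{claim}
e^{-i\beta/k}\varphi\mbox{ is analytic at }0,\qquad e^{-i\eta k}\varphi\mbox{ is analytic at }\infty,
\end{equation}
and that $\beta$ does not depend on $x$.

The function $-\varphi(k)\varphi(-k)/(2N_0)$ is odd, is real on the imaginary axis, and equals $-1/(N_++N_-)$ in the first quadrant. Its imaginary part is therefore positive for $\re k>0$. An isolated singularity of such a function is at most a simple pole. So $\varphi(k)\varphi(-k)$ is analytic at $0$ and at $\infty$, and it is not identically zero. Near $0$ it follows that
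\[
\varphi=k^le^{p(1/k)}\varphi_1(k),
\]
where $l\ge0$, $\varphi_1$ is analytic with $\varphi_1(0)\neq0$, and $p$ is entire and odd. The coefficients of $p$ are imaginary, since $\varphi(-\bar k)=\overline{\varphi(k)}$.

In the first quadrant $\log\varphi=i\Theta+F_+/(2N_0)+\log\big(2N_0/(N_0+N_+)\big)$. The standard bounds for Herglotz functions give
\[
|p(1/k)|\le\frac{C\|\sigma_+\|\,|k|^{-3}+C_x|k|^{-1}}{|\sin(2\arg k)|},
\]
and by symmetry this holds in all quadrants. Taking circular means of the subharmonic function $|p|^{1/2}$, we see that $p$ is a polynomial of degree at most three. Its cubic coefficient is at most $C\|\sigma_+\|$ in modulus. The same argument applies at $\infty$.

On the ray $\arg k=\pi/4$, the bounds on the transfer matrix and on $N_+$ show that $\log|\psi_+(x)/\psi_+(x')|$ is $O(\log(1/|k|))$ at $0$ and $O(|k|^2)$ at $\infty$. So the linear coefficient at $0$ and both cubic coefficients are independent of $x$. By \eqref{mass} the cubic coefficients vanish. This proves the claim.

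By \eqref{M}, the exponents for $q_\alpha$ are $\beta=\alpha/(8\omega)$ and $\eta=y+\alpha/(2\omega)$. Choose $\alpha$, and then $y$, so that they agree with those of $q$ at $x$. Mark the corresponding quantities with a tilde, and put
\[
D=\frac{T}{2ik}\big(\psi_+\tilde\psi_--\psi_-\tilde\psi_+\big).
\]
Both data have the same $b_n$, so $D$ has no poles. It belongs to the Hardy space $H^1(\Delta)$ and, by \eqref{rel}, has real boundary values. So $D$ is an analytic function of $z\ne z_*$. Near $k=0$ and $k=\infty$, the function $2ikD=\varphi(k)\tilde\varphi(-k)-\varphi(-k)\tilde\varphi(k)$ is odd, and it is analytic by \eqref{claim}. Hence $D$ is entire and vanishes at infinity, so $D=0$.

By \eqref{exp}, $\psi_+/\psi_-=e^{2i\Theta}(1+O(z^2))$. The terms of order zero and one in $D=0$ give $x=x(y)$ and $U(x)=U_\alpha(x)$. As $\alpha$ does not depend on $x$, we get $U=U_\alpha$. Finally $\upsilon=0$, because the two energies are equal.
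\end{proof}

\begin{lemma}\label{l5}
The function $\gamma(\alpha)=U_\alpha(0)$ is an increasing bijection of $\R$.
\end{lemma}

\begin{proof}
At a point where $f\ne0$, let $\partial$ denote the derivative in $\alpha$ at fixed $x$, and put
\[
D_1=\frac{T}{2ik}\big(\psi_-\partial\psi_+-\psi_+\partial\psi_-\big).
\]
Since $R$, $T$ and $b_n$ do not depend on $\alpha$, this function is analytic for $z\ne z_*$, as before. It vanishes at $z=0$, where $\psi_\pm=e^{\mp x/2}$. By \eqref{M}, it is bounded at infinity, and $2k^2D_1/z\to\Lambda:=M_+M_-|_{k=0}$ as $k\to0$. Here $\Lambda\ge0$, because $M_-=\overline{M_+}$ for small real $k$. Liouville's theorem gives $D_1=z\Lambda/(2k^2)$. Thus
\begin{equation}\label{mono}
\partial\log\frac{\psi_+}{\psi_-}=\frac{iz\Lambda}{kT\psi_+\psi_-}\quad(\im z>0),\qquad\partial U_\alpha=\Lambda,
\end{equation}
the second formula being the term of order $z$ in the first.

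The zeros of $f$ are simple, so they lie on locally finitely many smooth curves $x=x_i(\alpha)$. By Sard's theorem, almost every line $x={\rm const}$ meets these curves in isolated points. The integrated form of \eqref{mono} therefore holds for almost every $x$, and by continuity for every $x$.

So $\gamma$ is continuous and nondecreasing. If it were constant on an interval, then $\Lambda$ would vanish there at $x=0$, and $\psi_+/(T\psi_-)$ at $x=0$ would not depend on $\alpha$. This is impossible, since by \eqref{claim} this quotient is $e^{i\alpha/(4\omega k)}$ times a function meromorphic at $k=0$.

Suppose that $\gamma$ has a finite limit $\gamma_*$ at $+\infty$ or at $-\infty$. Then $S(q_\alpha)=G_{-\gamma(\alpha)}S\to G_{-\gamma_*}S$. By Theorem~\ref{t2}(a), some $q$ has the data $S$ relative to a primitive with $U(0)=\gamma_*$. By Lemma~\ref{l4}, $\gamma$ takes the value $\gamma_*$. This contradicts strict monotonicity.
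\end{proof}

By Lemmas~\ref{l4} and~\ref{l5}, each $S\in\cS_0$ has exactly one preimage in $\cD$. It is given by \eqref{mar}, \eqref{xu} and \eqref{data}, where $\alpha$ is the zero of $\gamma$. Since every $S\in\cS$ is a limit of elements of $\cS_0$, Theorem~\ref{t2}(b) now follows from Theorem~\ref{t2}(a).

\subsection{Generic uniqueness}\label{generic}

Fix a metric on $\cD$. By Theorem~\ref{t2}(a), the set of $q$ which share their data with some element at distance at least $1/j$ is closed. Hence $\cG$ is a $G_\delta$. It contains $\cD_0=\{q:S(q)\in\cS_0\}\subset H^1$. To prove Theorem~\ref{t2}(c), it remains to show that $\cD_0$ is dense in $H^1$. We do this in two steps.

First, the data \eqref{xu} with $Q\in C_c^\infty$ are dense. The map $u\mapsto u-u_x$ is an isometry of $H^1$ onto $L^2$. So we must approximate $Y=e^x(1+(u-u_x)/\omega)$ in the norm of $L^2(e^{-2x}dx)$. We use functions $Y$ which equal $e^x$ for large $|x|$, and which are smooth with $Y_x>0$ except at finitely many points $x_i$, near which
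\[
Y=(e^{-x}-e^{-x_i})^{-1/3}.
\]
To obtain them, approximate by a step function on a large interval and tilt the steps slightly upwards. Then replace each jump by an increasing passage to $+\infty$ and back from $-\infty$ within a short interval. The singularity is square integrable, so the error is as small as we please.

For such a $Y$, define $y$ by $dy=(e^{-x}Y_x)^{1/2}dx$, with $y=x$ for large $x$. Put $f=\pm(e^{-x}x_y)^{1/2}$ and $g=Yf$, where the sign is positive for large $x$ and changes at each $x_i$. Near $x_i$, the function $f$ is linear in $y$ and $g$ is constant. So $f$ and $g$ are smooth, and $W(f,g)=f^2Y_y=1$. They solve the Schr\"odinger equation at $k=i/2$ with $Q=f_{yy}g_y-g_{yy}f_y-\frac14\in C_c^\infty$, and they decay at $+\infty$ and $-\infty$ respectively. For this $Q$, \eqref{xu} returns the variable $x$ and gives $e^x(\omega+u-u_x)=\omega g/f=\omega Y$, as required.

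Second, each such datum lies in the closure of $\cD_0$. Keep $\kappa_n$ and $C_n$ fixed. Approximate $R_Q$ by $(1-\delta)R_Q$ with $\delta\downarrow0$. Then, for fixed $\delta$, approximate $(1-\delta)R_Q$ by $\zeta_j(1-\delta)R_Q$, where $\zeta_j\in C_c^\infty(\R\setminus\{0\})$ are even, $0\le\zeta_j\le1$, and $\zeta_j\to1$ a.e. The latter coefficients give elements of $\cD_0$. It suffices to show that in each of the two limits the data $q_j$ converge to the datum $q$ of the limiting coefficient.

In the first limit the operators in \eqref{mar} converge in norm. In the second they converge strongly and are bounded below by $\delta$. In both, $\Omega_j-\Omega\to0$ in $L^2$. Hence $K_j(y,\cdot)\to K(y,\cdot)$ in $L^2$, with bounds uniform on every half-line $y\ge y_0$. By dominated convergence, $x_j(y)$ and $W(f_j,\phi_{+,j})=\omega z\int_y^\infty f_j\phi_{+,j}$ converge locally uniformly for $\im k>0$. So the functions $\psi_+$ in \eqref{jq}, with $\alpha=0$, converge locally uniformly in $x$.

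Let $\check q$ be a weak limit of a subsequence of $q_j$. By Lemma~\ref{l1}(iii), the function $\psi_+$ of $q$ also solves \eqref{sp} for $\check q$. (The second components stay bounded, since no nontrivial solution has $\psi\equiv0$.) As $\psi_+$ has no zeros for $\im z>0$, we get $z(m-\check m)=z^2\check\upsilon$ for all these $z$. Hence $\check q=q$. The energies converge by \eqref{trace} and dominated convergence, so $q_j\to q$. This proves Theorem~\ref{t2}(c).

\begin{corollary}
Let $u_0\in\cG\cap H^1$, and let $S_j\in\cS_0$ be any sequence with $S_j\to S(u_0)$. Let $\alpha_j$ be the zero of the function $\gamma$ belonging to $S_j$. Evolve $S_j$ by \eqref{evol}, and compute $u_j(t)$ from \eqref{data}, \eqref{mar} and \eqref{xu} with $\alpha=\alpha_j$. Then, for every $t\geq0$, $u_j(t)$ converges uniformly to the conservative solution of \eqref{ch} with initial value $u_0$.
\end{corollary}

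\begin{proof}
The limit of $U$ at $+\infty$ does not change in time. So Theorem~\ref{t1}(c) and Lemma~\ref{l4} show that $u_j$ is a conservative solution. By Theorem~\ref{t2}(a), $u_j(0)\to u_0$ in $H^1$. Convergence of the initial data in $H^1$ implies uniform convergence of the conservative solutions at each time \cite{HR}.
\end{proof}

\subsection{Two profiles with the same scattering data}

We prove Theorem~\ref{t2}(d) by a double commutation at $k=0$ (see \cite{GT}). An ambiguity of this kind for the Schr\"odinger equation was found in \cite{ADM}. For $y\ge0$ let
\[
\Gamma=1+\int_0^y\big(1-\tfrac s2\big)^2ds,\qquad
J_k=e^{iky}\Big(\frac{1-y/2}{ik}-\frac1{2k^2}\Big),\qquad
\phi_k=e^{iky}-\frac{1-y/2}{\Gamma}\,J_k .
\]
Then $\phi_k$ solves the Schr\"odinger equation with $Q=-2(\log\Gamma)_{yy}$, and differentiation gives
\[
\phi_k^2=e^{2iky}-\Big(\frac{J_k^2}\Gamma\Big)_y,\qquad
W(\phi_l,\phi_k)=i(k-l)e^{i(k+l)y}+(k^2-l^2)\frac{J_lJ_k}{\Gamma}.
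\]
Apply \eqref{xu} on $y\geq0$ with $f=\phi_{i/2}$ and $g=\phi_{-i/2}+Cf$, where the real constant $C$ is chosen so that $u=0$ at $y=0$. Since $J_{i/2}(0)=0$, we have $x(0)=0$. The functions $e^{\pm y/2}\phi_{\pm i/2}$ and $e^{y-x}$ are rational and tend to $1$. Together with $W(f,g)=1$, this shows that $fg-1$ and $x_y-1$ are $O(y^{-2})$. The same follows for $u$ and $u_y$. Extend $u$ by zero to $x<0$, so that $u\in H^1\cap L^1$.

Now $J_k(0)=-(\frac12+ik)/k^2$ and $J_{-i/2}(0)=4$. Applying \eqref{map} to $\phi_k$, with $U(0)=0$, we find
\[
\Psi_+(0)=e^{\frac{iz}{2k}\int u}\,(1,ik+\ell),\qquad\Psi_-(0)=(1,-ik),\qquad\ell=C\omega z-\frac{4\omega^2z^2}{k^2}.
\]
By \eqref{exp}, $\int u=0$. Since $\ell\not\equiv0$, $u$ is not zero. The Jost solutions of $u(-x)$ at $0$ are $(1,ik)$ and $(1,-ik-\ell)$. They arise from those of $u$ by the map $(\psi,\chi)\mapsto(\psi,\chi-\ell\psi)$, which has determinant one and is real for real $z$. Hence $a$, $R$, $b_n$ and $c_n$ are the same for the two profiles. This completes the proof of Theorem~\ref{t2}.

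\subsection{Reflectionless waves}

We conclude with the case $R=0$, which by \eqref{evol} is preserved by the flow. The trace formula and Theorem~\ref{t2}(b) show that the reflectionless data are exactly those of least energy among all data with given bound states. They exist for arbitrary normalization constants and for every sequence of distinct $\kappa_n\ne\frac12$ with $\sum\min(\kappa_n^3,\kappa_n^{-3})<\infty$, and for no other sequence.

If there are finitely many bound states, Lemma~\ref{l4} shows that every reflectionless datum of finite energy comes from a reflectionless Schr\"odinger potential through \eqref{xu}. No decay or regularity has to be assumed. For a single bound state, $Q=-2\kappa^2\,\mathrm{sech}^2\kappa(y-y_0)$, and \eqref{evol} moves $y_0$, and with it $u$, at the speed $2\omega/(1-4\kappa^2)$. If $\kappa<\frac12$, then $f$ has no zero and $u$ is the smooth solitary wave considered in \cite{L}. If $\kappa>\frac12$, then $f$ has one zero and $u$ is a cusped wave travelling to the left cf.~\cite{L2}. These are therefore the only reflectionless waves of finite energy with one bound state.

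\begin{thebibliography}{99}\small

\bibitem{ADM} Abraham P B, DeFacio B and Moses H E, Two Distinct Local Potentials with No Bound States Can Have the Same Scattering Operator, {\it Phys. Rev. Lett.} {\bf46} (1981), 1657--1659.

\bibitem{BBW} Bennewitz C, Brown B M and Weikard R, Scattering and Inverse Scattering for a Left-Definite Sturm--Liouville Problem, {\it J. Differential Equations} {\bf253} (2012), 2380--2419.

\bibitem{BKST} Boutet de Monvel A, Kostenko A, Shepelsky D and Teschl G, Long-Time Asymptotics for the Camassa--Holm Equation, {\it SIAM J. Math. Anal.} {\bf41} (2009), 1559--1588.

\bibitem{BC} Bressan A and Constantin A, Global Conservative Solutions of the Camassa--Holm Equation, {\it Arch. Ration. Mech. Anal.} {\bf183} (2007), 215--239.

\bibitem{CH} Camassa R and Holm D, An Integrable Shallow Water Equation with Peaked Solitons, {\it Phys. Rev. Lett.} {\bf71} (1993), 1661--1664.

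\bibitem{C} Constantin A, On the Scattering Problem for the Camassa--Holm Equation, {\it Proc. Roy. Soc. London A} {\bf457} (2001), 953--970.

\bibitem{CGI} Constantin A, Gerdjikov V and Ivanov R, Inverse Scattering Transform for the Camassa--Holm Equation, {\it Inverse Problems} {\bf22} (2006), 2197--2207.

\bibitem{DS} Damanik D and Simon B, Jost Functions and Jost Solutions for Jacobi Matrices, I, {\it Invent. Math.} {\bf165} (2006), 1--50.

\bibitem{DT} Deift P and Trubowitz E, Inverse Scattering on the Line, {\it Comm. Pure Appl. Math.} {\bf32} (1979), 121--251.

\bibitem{EK1} Eckhardt J and Kostenko A, The Inverse Spectral Problem for Indefinite Strings, {\it Invent. Math.} {\bf204} (2016), 939--977.

\bibitem{EK2} Eckhardt J and Kostenko A, Trace Formulas and Inverse Spectral Theory for Generalized Indefinite Strings, {\it Invent. Math.} {\bf238} (2024), 391--502; arXiv:2311.01189.

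\bibitem{FF} Fuchssteiner B and Fokas A S, Symplectic Structures, Their B\"acklund Transformations and Hereditary Symmetries, {\it Physica D} {\bf4} (1981), 47--66.

\bibitem{GT} Gesztesy F and Teschl G, On the Double Commutation Method, {\it Proc. Amer. Math. Soc.} {\bf124} (1996), 1831--1840.

\bibitem{GHR} Grunert K, Holden H and Raynaud X, Global Solutions for the Two-Component Camassa--Holm System, {\it Comm. Partial Differential Equations} {\bf37} (2012), 2245--2271.

\bibitem{HW} Hartman P and Wintner A, Asymptotic Integrations of Linear Differential Equations, {\it Amer. J. Math.} {\bf77} (1955), 45--86.

\bibitem{HR} Holden H and Raynaud X, Global Conservative Solutions of the Generalized Hyperelastic-Rod Wave Equation, {\it J. Differential Equations} {\bf233} (2007), 448--484.

\bibitem{KS} Killip R and Simon B, Sum Rules and Spectral Measures of Schr\"odinger Operators with $L^2$ Potentials, {\it Ann. of Math.} {\bf170} (2009), 739--782.

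\bibitem{L} Lenells J, The Scattering Approach for the Camassa--Holm Equation, {\it J. Nonlinear Math. Phys.} {\bf9} (2002), 389--393.

\bibitem{L2} Lenells J, Traveling Wave Solutions of the Camassa--Holm Equation, {\it J. Differential Equations} {\bf217} (2005), 393--430.

\bibitem{M} Marchenko V A, Sturm--Liouville Operators and Applications, Birkh\"auser, Basel, 1986.

\bibitem{R} Rybkin A, An Inverse Scattering Transform for KdV with General Square-Integrable Initial Data, arXiv:2612.42381.

\bibitem{TT} Tao T and Thiele C, Nonlinear Fourier Analysis, arXiv:1201.5129.

\bibitem{VY} Volberg A and Yuditskii P, On the Inverse Scattering Problem for Jacobi Matrices with the Spectrum on an Interval, a Finite System of Intervals or a Cantor Set of Positive Length, {\it Comm. Math. Phys.} {\bf226} (2002), 567--605.

\end{thebibliography}

\end{document}
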